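\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The Erd\H{o}s--Lov\'asz problem and the power of many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
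\maketitle

\begin{abstract}
In 1975 Erd\H{o}s and Lov\'asz asked how few edges a $k$-uniform intersecting hypergraph with cover number $k$ can have, and Kahn proved that the answer is linear in $k$. Alon, Buci\'c, Christoph and Krivelevich asked what happens when only $r$ vertices are available. We show that for all $r\ge 2k-1$ the answer is $k\binom{r}{k-1}/\binom{r-k}{k-1}$, up to a factor polynomial in $2+k^2/r$. The previous bounds were a logarithmic factor apart in the exponent.

Their question came from a problem of Bollob\'as: how many vertices of an $r$-edge coloured $K_n$ can always be connected using $s$ colours? We prove that for $\sqrt r\ll s<r/2$ one can connect all but a $(1+o(1))\binom{r-s-1}{s}/\binom rs$ proportion. We show that this proportion is asymptotically optimal for $s\ll r^{2/3}$, and optimal up to a factor polynomial in $s^2/r$ for all larger $s$.
\end{abstract}

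\section{Introduction}

How closely can an intersecting hypergraph imitate a random one? Random hypergraphs are hard to cover even when they have few edges, while the requirement that every two edges meet creates small covers, since each edge is one. This tension lies behind several old problems in extremal set theory and Ramsey theory.

The best known of them is due to Erd\H{o}s and Lov\'asz \cite{EL}. The \emph{cover number} of a hypergraph is the least size of a set of vertices meeting all its edges, so for a $k$-uniform intersecting hypergraph it is at most $k$. Erd\H{o}s and Lov\'asz asked how many edges are needed to attain this value. Almost twenty years later Kahn \cite{Kahn} proved that $O(k)$ edges suffice; see \cite{Siv} for recent work on the lower bound.

Kahn's hypergraphs have quadratically many vertices. Alon, Buci\'c, Christoph and Krivelevich \cite[Question 4.4]{ABCK} asked for the minimum number of edges when the vertex set has a prescribed size $r\ge 2k-1$. We denote this minimum by {\boldmath$m(r,k)$}. For $r=2k-1$ one must take all $k$-sets, so $m(r,k)$ ranges from exponential to linear in $k$. A simple count gives $m(r,k)\ge\binom r{k-1}/\binom{r-k}{k-1}=e^{\Theta(k^2/r)}$. Buci\'c, Jain and Sivashankar \cite{BJS} improved this by a factor of $r/(5k)$ for $r<k^2$, and proved that $m(r,k)\le\max\{(r/k)^{O(k^2/r)},O(k)\}$. Our first result closes the gap in the exponent and extends Kahn's theorem to every number of vertices.

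\begin{thm}\label{thm:EL}
There is a constant $C$ such that for all $r\ge 2k-1\ge3$, writing $\Lambda=2+k^2/r$, we have
\[
\Lambda^{-C}\cdot k\cdot\frac{\binom r{k-1}}{\binom{r-k}{k-1}}\;\le\; m(r,k)\;\le\;\Lambda^{C}\cdot k\cdot\frac{\binom r{k-1}}{\binom{r-k}{k-1}} .
\]
\end{thm}

The new part is the upper bound. The error factor is polylogarithmic in the ratio of the binomial coefficients. For most of the range we prove more: the number of edges which the union bound requires of a random hypergraph, with no intersection condition, is already enough for an intersecting one (Proposition~\ref{prop:greedy}).

The motivation for restricting the number of vertices comes from edge colourings. Let {\boldmath$f(n,r,s)$} be the largest number such that every $r$-edge colouring of $K_n$ has a connected subgraph of this order using at most $s$ colours. The case $s=1$ goes back to Gerencs\'er and Gy\'arf\'as \cite{GG}, and Gy\'arf\'as \cite{Gy} and F\"uredi \cite{Fu} showed that $f(n,r,1)\ge n/(r-1)$. The general case is an instance of a question of Bollob\'as, first studied by Liu, Morris and Prince \cite{LMP}. If we only ask how many vertices can be made incident to an edge in one of $s$ colours, we obtain a function {\boldmath$g(n,r,s)$} $\ge f(n,r,s)$, which was introduced in \cite{ABCK} as an extension of a clique covering problem of Erd\H{o}s and R\'enyi.

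Both functions equal $n$ for $s\ge r/2$ and $(1-o(1))n$ for $s\gg\sqrt r$. So when many colours are allowed, the problem is to find how many vertices must be left out. Put
\[
p=\binom{r-s-1}{s}\Big/\binom rs .
\]
It was shown in \cite{ABCK} that $n-g\le pn$ and that $n-f\le e^{-s(s+1)/(2r)}n$, which is roughly $\sqrt p\cdot n$ for $s\ll r$. The same paper gives colourings with $n-g\ge e^{-O(s^2/r)}n$ for $s\ge\sqrt{r\log r}$, and shows that $n-g$ is asymptotic to $pn$ when $s$ is very close to $r/2$. Its authors ask what happens for $\sqrt r\ll s\ll\sqrt{r\log r}$, and at which point $f$ and $g$ start to behave alike. We find the number of vertices left out asymptotically, for both functions, as soon as $s\gg\sqrt r$.

\begin{thm}\label{thm:sharp}
If $\sqrt r\ll s\ll r^{2/3}$ and $n$ is large enough, then both $f(n,r,s)$ and $g(n,r,s)$ equal
\[
\left(1-(1+o(1))\,e^{-s^2/r}\right)\cdot n.
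\]
\end{thm}

The next result is slightly less precise, but it holds for every $s$ and asks little of $n$.

\begin{thm}\label{thm:all}
There is a constant $C$ such that for $1\le s<r/2$, $\Lambda=2+s^2/r$ and $n\ge\Lambda^Cs/p$ we have
\[
\Lambda^{-C}\cdot pn\;\le\; n-g(n,r,s)\;\le\; n-f(n,r,s)\;\le\; C\cdot pn .
\]
The last inequality holds for every $n$, and if $s\gg\sqrt r$ it holds with $1+o(1)$ in place of $C$.
\end{thm}

The number of colours needed to connect all of $K_n$ is the subject of a recent paper of Manas \cite{Manas}. Theorem~\ref{thm:all} gives an asymptotic formula for it.

\begin{cor}\label{cor:span}
If $n\gg\sqrt r$ and $\ln n\ll r$, then the least $s$ with $f(n,r,s)=n$ is $(1+o(1))\sqrt{r\ln(n/\sqrt r)}$.
\end{cor}

\subsection{Organisation and notation}

Section~\ref{sec:EL} contains two constructions, a random greedy one for large $k$ and a partly geometric one for small $k$, which together prove Theorem~\ref{thm:EL}. In Section~\ref{sec:g} we use them to bound $g$ from above. In Section~\ref{sec:f} we bound $f$ from below and deduce the remaining results. Section~\ref{sec:conc} lists some open problems.

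\textbf{Notation.} A set \emph{misses} another if they are disjoint. We write $x\ll y$ for $x=o(y)$, and all implied constants are absolute. Let $p(a,b)=p_r(a,b)=\binom{r-a}{b}/\binom rb$ be the probability that a random $a$-subset and a random $b$-subset of $[r]$ miss each other. This is symmetric in $a$ and $b$, and $p=p(s+1,s)$. From $p(a+1,b)=(1-\frac b{r-a})\,p(a,b)$ we get, for $a+b\le r$,
\begin{equation}\label{eq:p}
p(a+l,b)\le e^{-lb/r}p(a,b)\qquad\text{and}\qquad e^{-ab/(r-a-b+1)}\le p(a,b)\le e^{-ab/r}.
\end{equation}
Using this for $s\le r/4$, and $p\ge2^{-r}$ otherwise, we see that
\begin{equation}\label{eq:plow}
p\ge e^{-12s^2/r}\qquad\text{for all } 1\le s<r/2.
\end{equation}
We use the Chernoff bounds (see \cite{AS}), including $\pr(X\ge a)\le2^{-a}$ for a sum $X$ of independent indicators and $a\ge6\E X$. We also use Freedman's inequality \cite{Fr}. If a supermartingale starts at $0$, has increments at most $R$, and the conditional second moments of its increments sum to at most $V$, then it reaches $a>0$ with probability at most $\exp(-a^2/(2V+2Ra))$.

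\section{Intersecting hypergraphs on few vertices}\label{sec:EL}

Throughout this section $\lambda=k^2/r$.

\subsection{Bounds when \texorpdfstring{$k$}{k} is large}

We choose edges one at a time, each at random among sets meeting all the earlier ones. Such a process was studied for much smaller $k$ in \cite{BCFMR}. We add equalising coin flips, a standard device of the semi-random method (see \cite{MR}). There are two difficulties. The process must run almost until it exhausts the available sets, and a $(k-1)$-set which nearly coincides with a chosen edge is far more likely to end up as a cover than a typical one.

\begin{prop}\label{prop:greedy}
Let $r$ be large enough and $\sqrt{r\ln^3r}\le k\le(r-10^6)/2$. Then there is a $k$-uniform intersecting hypergraph on $[r]$ with cover number $k$ and
\[
m=\ceil{\frac{\ln\left(r\binom rk\right)}{p(k-1,k)}}\le\frac r{p(k-1,k)}
\]
edges, in which moreover
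\begin{enumerate}
\item[(i)] every $S\subseteq[r]$ misses at most $12m\cdot p(|S|,k)+2r$ edges, and
\item[(ii)] every $S\subseteq[r]$ with $|S|\le0.9k$ misses at least $(1-1/r)\,m\cdot p(|S|,k)$ edges.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Parameters.} Let $b=r-2k$, $N=\binom rk$, $D=\binom{r-k}k$ and $\rho=D/N=p(k,k)$. Define $\theta$ by $e^\theta=p(k-1,k)/\rho=1+\frac k{b+1}$, so that $k/r\le\theta\le\ln r$. With $T=e^{-\theta}\ln(rN)$ we have $m=\ceil{T/\rho}$. Put
\[
\delta=r^{-2},\quad\eta=r^{-10},\quad J=\ceil{10\ln r/\theta},\quad\pi=(1+3\delta)\rho,\quad q_i=(1-\pi)^i,\quad d_i=q_iD .
\]
Since $\lambda\ge\ln^3r$, we have $\pi\le\eta^2$ and $J\le11\ln r/\theta=o(k/\ln r)$. Also $\pi m\le r$ and $q_m=e^{-T+o(1)}$.

We first check that $d_m$ is large. Let $a_i=\ln(1+k/i)$ and $u=k+b+1$. Then $\ln D=\sum_{i\le b}a_i$, $\ln N=\sum_{i<u}a_i$ and $e^{-\theta}=(b+1)/u$, so
\[
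\ln D-T+2\ln r\;\ge\;\sum_{i\le b+1}a_i-\frac{b+1}u\sum_{l\le u}a_l\;=\;\frac1u\sum_{i\le b+1<l\le u}(a_i-a_l).
\]
All terms on the right are positive. If $i\le(b+1)/2$ and $l\ge b+1+k/2$, then with $y=k/(b+1)$ we have $e^{a_i-a_l}\ge\frac{(1+2y)(2+y)}{2+3y}\ge1+\frac{2y}3\ge e^{\theta/2}$. Hence $\ln d_m\ge bk\theta/(8r)-3\ln r$. It follows that
\begin{equation}\label{eq:dm}
d_m\ge e^{\lambda/10}\ \text{ if }k\le r^{0.7},\qquad\qquad d_m\ge r^{100J}\ \text{ if }k>r^{0.7}.
\end{equation}
For the second bound it is enough that $bk\theta^2/r\ge10^4\ln^2r$. This follows from $\theta\ge k/r$ when $b\ge\sqrt r$, and from $\theta\ge\frac13\ln r$ and $b\ge10^6$ otherwise. In both cases of \eqref{eq:dm} we have $d_m\ge r^{100}$ and $D\ge r^{100J}$.

\textbf{The process.} The \emph{distance} between $k$-sets $x$ and $y$ is $|x\setminus y|$. They are \emph{near} if it is at most $2J$, and they \emph{clash} if they are near or disjoint. A $k$-set $e$ is \emph{close} to a $(k-1)$-set $S$ if $|e\setminus S|\le J$. Two sets close to the same $S$ are near. Let $\Y_S$ be the family of $k$-sets missing $S$. Note that
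\begin{equation}\label{eq:Y}
|\Y_S|=e^{\theta}D\ \text{ if }|S|=k-1,\qquad\qquad|\Y_S|\le e^{-j\theta}D\ \text{ if }|S|\ge k+j,\ j\ge0 .
\end{equation}

We will choose edges $e_1,\dots,e_m$ and families $\binom{[r]}k=L_0\supseteq L_1\supseteq\cdots$ of available sets. The following families are \emph{tracked} at time $i$:
\begin{itemize}
\item $\Y_S$, for $|S|\le0.9k$;
\item $\Y_S$, for $|S|=k-1$, if none of $e_1,\dots,e_i$ is close to $S$;
\item $\Y_S\setminus\Y_e$, for $|S|=k-1$ and $e$ close to $S$, if none of $e_1,\dots,e_i$ other than $e$ is close to $S$.
\end{itemize}
Families of the first kind have at least $e^{\lambda/10}D$ members by \eqref{eq:p}. The others have at least $(e^\theta-1)D\ge D/r$ by \eqref{eq:Y}. We stop the process at time $i$ unless all of the following hold.
\begin{itemize}
\item[(A)] $|L_i\cap\Y_S|\le(1+\delta)q_i|\Y_S|+2\eta d_i$ for every $S\subseteq[r]$.
\item[(B)] $|L_i\cap\Y|\ge(1-\delta)q_i|\Y|$ for every tracked family $\Y$.
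\item[(C)] Every member of $L_i$ is near at most $\sqrt{d_i}$ members of $L_i$.
\end{itemize}
Suppose they hold. Then $|L_i|=(1\pm2\delta)q_iN$. Since $\sqrt{d_i}\le\eta^2d_i$, the proportion $c_x$ of $L_i$ which clashes with a given $x\in L_i$ is at most $(1+\delta+3\eta)\rho/(1-\delta)\le\pi$. Choose $e_{i+1}\in L_i$ uniformly at random. Independently, mark each $x\in L_i$ with probability $1-\frac{1-\pi}{1-c_x}\in[0,\pi]$. Obtain $L_{i+1}$ by deleting the marked sets and the sets which clash with $e_{i+1}$.

Each member of $L_i$ is deleted with probability exactly $\pi$. For $x,y\in L_i$ at distance $j\ge1$, the probability that both clash with $e_{i+1}$ is at most $\pi(e^{-j\theta}+3\eta)$, by (A) for $x\cup y$, \eqref{eq:Y} and (C). The marks add at most $3\pi^2$, so
\begin{equation}\label{eq:pair}
\pr(x\text{ and }y\text{ are both deleted in this step})\le\pi(e^{-j\theta}+4\eta).
\end{equation}

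\textbf{Conditions (A) and (B).} Fix any family $\Y$ of at least $\eta D$ sets of size $k$, and let $y_i=q_i|\Y|\ge\eta d_i$. Then $M_i=|L_i\cap\Y|/y_i$ is a martingale, which we freeze once the process stops or $M_i>1+\delta$. If $Z$ is the number of members of $\Y$ deleted in step $i+1$, then $M_{i+1}-M_i=(\E Z-Z)/y_{i+1}$, where expectations are conditional on the past. By (C) and \eqref{eq:pair},
\[
\E Z\le2\pi y_i\qquad\text{and}\qquad\E Z^2\le2\pi y_i\left(\sqrt{d_i}+10\eta y_i\right)=O(\pi\eta y_i^2).
\]
So Freedman's inequality applies with $R,V=O(\eta r)$, and $M_i$ exceeds $1+\delta$ with probability at most $e^{-r^2}$. This deals with (A), where we enlarge $\Y_S$ arbitrarily to size $\ceil{\eta D}$ if it is smaller.

For (B), put $Z'=\min\{Z,10\eta ry_i\}$. The sums of $(Z'-\E Z)/y_{i+1}$ form a supermartingale with $R,V=O(\eta r)$, so they reach $\delta$ with probability at most $e^{-r^2}$. It remains to see that $Z=Z'$ whenever $\Y$ is tracked at time $i+1$. With probability at least $1-2^{-\eta y_i}\ge1-e^{-r^2}$, at most $\eta y_i$ members of $\Y$ are marked. If $\Y$ is of the first kind, at most $2d_i\le\eta y_i$ sets clash with $e_{i+1}$. Otherwise, either $\Y=\Y_S\setminus\Y_e$ and $e_{i+1}=e$, so that no member of $\Y$ misses $e_{i+1}$, or else $|S\cup e_{i+1}|\ge k+J$. By (A), \eqref{eq:Y} and (C), at most $5\eta d_i\le5\eta ry_i$ members of $L_i\cap\Y$ then clash with $e_{i+1}$. There are $e^{O(r)}$ families and steps, so the process stops because of (A) or (B) with probability $o(1)$.

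\textbf{Condition (C).} At most $r^{2j}$ sets lie within distance $j$ of a given one. So if (C) fails at time $i$, then $L_i$ contains two sets at some distance $j\le2J$ with $d_i<r^{4j}$. By \eqref{eq:dm} this forces $k\le r^{0.7}$ and $j\ge\lambda/(40\ln r)$. In this range $1/\rho\le e^{2\lambda}$ and $D\ge e^{2k}$, so $Nq_i\le e^{2\lambda}r^{4j}$ and $q_i\le r^{8J}/D\le e^{-k}$. By \eqref{eq:pair}, a given pair at distance $j$ survives $i$ steps with probability at most $2q_i^{2-e^{-j\theta}}$. By concavity $1-e^{-j\theta}\ge j/(4J)$. As $k/J=\Omega(\lambda/\ln r)$, the expected number of surviving pairs at distance $j$ is at most
\[
2Nr^{2j}q_i^{1+j/(4J)}\le2\exp\left(2\lambda+6j\ln r-\frac{jk}{4J}\right)\le\exp\left(-\Omega(\lambda^2/\ln^2r)\right)\le e^{-4\lambda}.
\]
There are at most $r^2e^{2\lambda}$ choices of $(i,j)$. We conclude that with probability $1-o(1)$ the process completes all $m$ steps. The chosen edges then pairwise intersect, and at most one of them is close to any given $(k-1)$-set.

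In each step, the new edge lies in a given tracked family $\Y$ with probability at least $(1-3\delta)|\Y|/N$. It misses a given set $S$ with probability at most $2p(|S|,k)+3\eta\rho$. For $|S|\le0.9k$ we have $m\cdot p(|S|,k)\ge Te^{\lambda/10}\ge r^{10}$. So the Chernoff bounds and a union bound over $S$ give (i) and (ii) with probability $1-o(1)$.

\textbf{The cover number.} Let $|S|=k-1$. The probability that the process is completed with no edge close to $S$ and no edge missing $S$ is at most $\exp(-(1-3\delta)\ln(rN))\le2/(rN)$. The sum over all $S$ is $o(1)$.

Now fix a time $l$ and a set $e$ with $|e\setminus S|=j$, where $1\le j\le J$. We bound the probability that the process is completed, $e_l=e$ and $S$ is a cover. On this event $\Y=\Y_S\setminus\Y_e$ is tracked throughout. While it is tracked, each new edge lies in $\Y$ with probability at least
\[
h=(1-3\delta)(1-e^{-j\theta})\,p(k-1,k).
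\]
No member of $\Y$ clashes with $e$, since it meets $e$ and misses at least $k-J>2J$ of its vertices. So in each step before $l$, the probability that $e$ survives and the new edge is outside $\Y$ is at most $(1-c_e-h)\frac{1-\pi}{1-c_e}\le(1-\pi)(1-h)$. In step $l$ we pick $e$ with probability at most $2/(q_{l-1}N)$. Hence our event has probability at most
\[
\frac2N(1-h)^{m-1}\le\frac4N\,(rN)^{e^{-j\theta}-1}.
\]
For a given $j$ there are $m\le rN/D$ choices of $l$, $N$ choices of $e$ and at most $r^{2j}$ choices of $S$. Their total contribution is at most $4r^{2j}(rN)^{e^{-j\theta}}/D$, which is a log-convex function of $j$. At $j=1$ it equals $4r^2e^T/D\le8r^2/d_m$, and at $j=J$ it is at most $8r^{2J}/D$. So it is at most $r^{-2}$ for every $j$, and the sum over $j$ is $o(1)$. Thus with probability $1-o(1)$ no $(k-1)$-set is a cover.
\end{proof}

\subsection{Bounds when \texorpdfstring{$k$}{k} is small}

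When $\lambda$ is small, we take a much smaller hypergraph from Proposition~\ref{prop:greedy}, replace its vertices by affine planes and keep only a few of the resulting edges. The idea of expanding a small hypergraph by means of transversal designs and expanders is due to Kahn \cite{Kahn}. Here we must do it while wasting only an $O(1/\lambda)$ proportion of the vertices. To adjust the uniformity we use a grid, in a way which generalises an augmentation lemma of \cite{BJS}, together with Kahn's theorem itself.

\begin{thm}[Kahn \cite{Kahn}]\label{thm:kahn}
There is a constant $\beta\ge1$ such that for every $t\ge2$ some $t$-uniform intersecting hypergraph with cover number $t$ has at most $\beta t$ edges.
\end{thm}

\begin{prop}\label{prop:lift}
There is a constant $\lambda_0$ such that if $\lambda\ge\lambda_0$ and $k\ge\lambda^{100}$, then $m(r,k)\le\lambda^{O(1)}e^\lambda k$.
\end{prop}

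\begin{proof}
Choose a prime $q$ between $k/(2\lambda^2)$ and $k/\lambda^2$, and write $k=dq+t$ with $q\le t<2q$. Then $d=\Theta(\lambda^2)$ and $q\ge d^{10}$. Let $r'=\floor{r/q^2}-3d=d^2/\lambda+O(d)$, so that $r'=\Theta(d^{3/2})$ and $d^2/(r'-2d)=\lambda+O(1)$. Let $H$ be the $d$-uniform hypergraph on $[r']$ given by Proposition~\ref{prop:greedy}. By \eqref{eq:p} it has $m'=O(d^2e^\lambda)$ edges.

\textbf{Slopes.} A \emph{bundle} is a pair $(e,j)$ with $j\in e\in E(H)$. To each bundle we assign a \emph{slope} in $\{1,\dots,d^4\}$ at every vertex of $e$, in such a way that any two bundles have different slopes at some common vertex. This can be done greedily. Indeed, by (i) at most $d^i(12m'p_{r'}(d-i,d)+2r')\le14r'(2d)^i$ edges meet $e$ in exactly $i$ vertices. So random slopes for a new bundle violate the requirement with probability at most $\sum_{i\ge1}14dr'(2d)^id^{-4i}<1$.

\textbf{An intersecting family.} Our vertex set is the disjoint union of
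\begin{itemize}
\item a copy $V_l$ of the plane $\mathbb F_q^2$ for every $l\in[r']$,
\item the at most $\beta t^2$ vertices of a $t$-uniform hypergraph $\K$ given by Theorem~\ref{thm:kahn}, and
\item a grid, with a family $\R$ of $dq$ rows of size $t$ and a family $\Col$ of $t$ columns of size $dq$.
\end{itemize}
This uses at most $(r'+4\beta+2d)q^2\le r$ vertices.

A bundle $(e,j)$ has one \emph{factor} in each plane $V_l$ with $l\in e$. For $l\ne j$ it consists of the $q$ lines of the assigned slope. For $l=j$ it consists of the lines $y=ax+a^2$ with $a\in\mathbb F_q\setminus\{1,\dots,d^4\}$. These $q-d^4$ lines pairwise intersect, and no point lies on three of them. Let $\A$ be the family of sets obtained by taking a bundle and the union of one line from each of its factors. Then $\A$ is $dq$-uniform and intersecting. Indeed, two sets from the same bundle $(e,j)$ meet in $V_j$. Two sets from different bundles meet in a plane where the assigned slopes differ, since their lines there are equal or not parallel.

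A \emph{pattern} is one of the following lists of families: the factors of a bundle together with $\K$; the factors of a bundle together with $\R$; or $\K$ together with $\Col$. We call all of these families factors, and their members \emph{pieces}. An \emph{edge} of a pattern is the union of one piece from each of its factors. Every edge has size $k$. Any two edges intersect, because $\A$ and $\K$ are intersecting and every row meets every column.

There are $2dm'+1$ patterns and at most $d^6q$ pieces, and each factor has at most $dq$ pieces. Every factor has a subfamily of at least $q/2$ pieces with maximum degree at most $2\beta$, which we fix and call its \emph{core}. This needs an argument only for $\K$. There, we repeatedly remove all edges through a vertex of current degree above $2\beta$. This happens fewer than $t/2$ times, so what remains has cover number, and hence size, at least $t/2$.

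For a vertex set $S$, let $w(S)$ be the sum over all patterns of the probability that a uniformly random edge of the pattern misses $S$.

\begin{claim*}
If $|S|<k$ then at least one of the following holds.
\begin{enumerate}
\item[(1)] $w(S)\ge d^{-18}$.
\item[(2)] For some integer $1\le a\le q/d^7$, some pattern has a factor with at least $a$ pieces missing $S$, while the ground sets of its other factors contain at most $3da$ vertices of $S$ in total.
\end{enumerate}
\end{claim*}

To prove this, let $\eps=d^{-8}$. Let $x$, $y$ and $z$ be the numbers of vertices of $S$ in the planes, in $\K$ and in the grid. Define the \emph{deficits}
\[
a_\A=dq-x,\qquad a_\K=t-y,\qquad a_\R=dq-z,\qquad a_\Col=t-z,
\]
and call one of the four families \emph{free} if its deficit is at least $\eps q$. In each of $\K,\R,\Col$ the number of pieces missing $S$ is at least the deficit. If the family is free, these pieces form at least an $\eps/d$ proportion of it.

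For $\A$, put $x_l=\min\{1,|S\cap V_l|/q\}$ and let $X\subseteq[r']$ contain each $l$ independently with probability $x_l$. Since $H$ has cover number $d$, the set $X$ misses at least $d-|X|$ of its edges. Hence
\[
F:=\sum_{e\in E(H)}\prod_{l\in e}(1-x_l)\;\ge\;\E\max\{d-|X|,0\}\;\ge\;a_\A/q .
\]
The edges $e$ with $x_l>1/4$ for all $l\in e$ contribute at most $m'(3/4)^d\le\eps/4$ to $F$. For any other $e$ choose $j\in e$ with $x_j\le1/4$. At least a third of the lines of the bundle $(e,j)$ in $V_j$ miss $S$, so a random set from this bundle misses $S$ with probability at least $\frac13\prod_{l\in e}(1-x_l)$. Therefore (1) holds if $F\ge\eps$ and $\K$ or $\R$ is free. It also holds if both $\K$ and $\Col$ are free.

Suppose that (1) fails, and call consecutive terms of the sequence $\R,\A,\K,\Col$ \emph{partners}. No two partners are both free, so one of the pairs $\{\A,\K\}$, $\{\A,\Col\}$, $\{\K,\R\}$ contains no free family. For these three pairs we write $x+y+z<dq+t$ respectively as
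\[
z<a_\A+a_\K,\qquad y<a_\A+a_\Col,\qquad x<a_\K+a_\R .
\]
Take the family with the larger deficit $a^*$ in our pair. Then $1\le a^*<\eps q$, and in each case this family has a partner whose ground set contains fewer than $2a^*$ vertices of $S$. If the family is not $\A$, we have (2) with $a=a^*$.

So suppose it is $\A$. Its partner is free, so $F<\eps$. As $\E|X|<d$, we have $\E\max\{|X|-d,0\}\le\E\max\{d-|X|,0\}<\eps$, and so $\pr(|X|\ne d)<2\eps$. Conditioning on all other elements shows that each $x_l$ is within $2\eps$ of $0$ or $1$. Thus $X$ equals $Q=\{l:x_l>1/2\}$ with probability at least $1-2\eps r'$, which forces $|Q|=d$. Choose $j\in Q$ to maximise $a=q-|S\cap V_j|$. Then $a\le2\eps q\le q/d^7$ and
\[
a_\A+\sum_{l\notin Q}|S\cap V_l|\le da,
\]
so in particular $a\ge1$. Some edge $e$ of $H$ misses $Q\setminus\{j\}$. It contains $j$, as otherwise $F\ge1-2\eps d$. Take a bundle $(e,j')$ with $j'\ne j$, and the pattern it forms with the partner found above. Its factor in $V_j$ has at least $a$ lines missing $S$. The ground sets of its other factors contain at most $da+2a_\A\le3da$ vertices of $S$. This proves the claim.

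\textbf{Choosing the edges.} First take $d^{25}q$ independent random edges from each pattern. A set $S$ satisfying (1) meets all of them with probability at most $e^{-d^7q}$. This event depends only on which pieces $S$ meets, for which there are at most $2^{d^6q}$ possibilities. So we can choose these edges in such a way that no such $S$ covers them.

Next, for every pattern, every factor of it and every piece of that factor, take $10d^2$ independent random edges which use this piece and a uniformly random piece from the core of each other factor. Suppose a set $S$ satisfying (2) covers them all. It meets at most $6\beta da\le d^2a$ pieces of the relevant cores. So there are $a$ pieces of one factor, and a set of $d^2a$ pieces, such that each of the corresponding $10d^2a$ edges took one of its random pieces from this set. Write $\xi=q/a\ge d^7$. For a fixed pattern, factor and $a$, the probability of this is at most
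\[
(3d^6\xi)^{a+d^2a}\,(2d^2/\xi)^{10d^2a}\le\xi^{4d^2a}\,\xi^{-5d^2a}\le2^{-d^2a}.
\]
There are $e^{O(\lambda)}$ choices of pattern and factor, so the total is less than $1$.

By the claim, we obtain an intersecting hypergraph with cover number $k$. It has $d^{O(1)}m'q\le\lambda^{O(1)}e^\lambda k$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
The ratio of the binomial coefficients is $1/p(k-1,k)$. For $r<k^2$ the lower bound follows from the bound $m(r,k)\ge\frac r{5k}\cdot\frac1{p(k-1,k)}$ of \cite{BJS}. For $r\ge k^2$ it follows from $m(r,k)\ge k$ and \eqref{eq:plow}.

For the upper bound we may assume that $k$ is large, since $m(r,k)\le\binom{2k-1}k$. If $\lambda<\lambda_0$, we use only $\floor{k^2/\lambda_0}$ of the vertices, and Proposition~\ref{prop:lift} gives $m(r,k)=O(k)$. If $\lambda_0\le\lambda\le k^{1/100}$, we use Proposition~\ref{prop:lift} and $1/p(k-1,k)\ge e^{\lambda-1}$. Finally, if $\lambda>k^{1/100}$, then $r\le k^2\le\lambda^{200}$. Here Proposition~\ref{prop:greedy} suffices unless $r-2k<10^6$, in which case $\binom{2k-1}{k}\le\binom r{k-1}\le r^{10^6}/p(k-1,k)$.
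\end{proof}

\section{Covering vertices with many colours}\label{sec:g}

We pass from hypergraphs to colourings by the following lemma. To prove it, one assigns the edges of $H$ evenly to the vertices of $K_n$ and colours each pair by a common element of its two edges.

\begin{lem}[{\cite[Lemma 2.2]{ABCK}}]\label{lem:blow}
If $H$ is an intersecting hypergraph on $[r]$ in which every $s$-set misses at least $t$ edges, then $n-g(n,r,s)\ge t\floor{n/|E(H)|}$.
\end{lem}

\begin{prop}\label{prop:gall}
There is a constant $C$ such that for $1\le s<r/2$, $\Lambda=2+s^2/r$ and $n\ge\Lambda^Cs/p$ we have $n-g(n,r,s)\ge\Lambda^{-C}pn$.
\end{prop}

\begin{proof}
Let $t=\ceil{s/(10\Lambda)}$ and $k=s+t\le2s$. If $t=1$ then $r\ge2k-1$ and $p(k-1,k)=p$. Otherwise $s<r/10$ and $t-1\le r/(10s)$, so $p(k-1,k)\ge(1-3s/r)^{2(t-1)}p\ge0.4p$. By Theorem~\ref{thm:EL} there is an intersecting hypergraph on $[r]$ with cover number $s+t$ and $\Lambda^{O(1)}s/p$ edges. Every $s$-set misses at least $t$ of them, so Lemma~\ref{lem:blow} applies.
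\end{proof}

The hypergraph of Proposition~\ref{prop:greedy} behaves like a random one only towards sets of size up to $0.9k$. To obtain an asymptotically sharp bound we combine three copies of it, so that a set which is too large in one copy must be small in the others. This construction and the next are instances of a product which goes back to \cite{EL} and is also the main tool of \cite{BJS}.

\begin{prop}\label{prop:gsharp}
If $\sqrt r\ll s\ll r^{2/3}$, then there is an intersecting hypergraph on $[r]$ in which every $s$-set misses at least a $(1-o(1))e^{-s^2/r}$ proportion of the edges.
\end{prop}

\begin{proof}
Let $\lambda=s^2/r$, and suppose first that $\lambda\ge\ln^4r$. Let $r'=\floor{r/3}$, $k=\floor{s/2}+1$ and $\mu=k^2/r'=\frac34\lambda+o(1)$. As $k^3\ll r^2$, \eqref{eq:p} gives $p_{r'}(a,k)=(1+o(1))e^{-\mu a/k}$ for all $a\le k$. Take three disjoint copies of the $k$-uniform hypergraph on $r'$ vertices from Proposition~\ref{prop:greedy}. Each has at most $re^\mu$ edges. Our edges are the unions of two edges from different copies, and any two of them intersect.

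Let an $s$-set $S$ have $\alpha_1k\le\alpha_2k\le\alpha_3k$ vertices in the three copies, so that $\alpha_1+\alpha_2+\alpha_3<2$. If it misses a $\phi_i$ proportion of the edges of the $i$-th copy, then it misses a proportion $\phi=\frac13(\phi_1\phi_2+\phi_1\phi_3+\phi_2\phi_3)$ of our edges. By (ii), $\phi_i\ge(1-o(1))e^{-\alpha_i\mu}$ whenever $\alpha_i\le0.9$.
\begin{itemize}
\item If $\alpha_3\le0.9$, then $\phi\ge(\phi_1\phi_2\phi_3)^{2/3}\ge(1-o(1))e^{-4\mu/3}=(1-o(1))e^{-\lambda}$.
\item If $\alpha_2\le0.9<\alpha_3$, then $\alpha_1+\alpha_2<1.1$, so $\phi\ge\frac14e^{-1.1\mu}\ge e^{-\lambda}$.
\item If $\alpha_2>0.9$, then $\alpha_1<0.2$ and $\alpha_2<1$. The second copy has cover number $k$, so $\phi_2\ge e^{-\mu}/r$ and $\phi\ge e^{-1.2\mu}/(4r)\ge e^{-\lambda}$.
\end{itemize}

Now suppose that $\lambda<\ln^4r$. Choose a prime $q=\Theta(s/\lambda^3)$, and let $s'=\ceil{s/q}=\Theta(\lambda^3)$ and $r'=\floor{r/(q+1)^2}=\Theta(\lambda^5)$. Then $s'^2/r'=\lambda+o(1)$, and the first case gives a uniform hypergraph $H$ for the parameters $r',s'$. Replace each vertex $l$ of $H$ by a projective plane $V_l$ of order $q$. Replace each edge $e$ by all unions of one line from each $V_l$ with $l\in e$. The result is intersecting and has at most $r$ vertices.

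For an $s$-set $S$ put $x_l=\min\{1,|S\cap V_l|/q\}$, so that $\sum x_l\le s'$. A point lies on less than a $1/q$ proportion of the lines. So $S$ misses at least a proportion $F(x)=\E\prod_{l\in e}(1-x_l)$ of the new edges, where $e$ is a random edge of $H$. The function $F$ is non-increasing in each variable, so we may assume that $\sum x_l=s'$. It is also concave when two variables move with their sum fixed, so we can make all variables $0$ or $1$ without increasing $F$. Then $F$ is the proportion of edges of $H$ missing some $s'$-set, which is at least $(1-o(1))e^{-\lambda}$.
\end{proof}

\section{Connecting vertices with many colours}\label{sec:f}

In this section we prove the following.

\begin{thm}\label{thm:f}
If $\sqrt r\ll s<r/2$, then $n-f(n,r,s)\le(1+o(1))pn$ for every $n$.
\end{thm}

From now on $\lambda=s^2/r$ tends to infinity. We fix an $r$-edge colouring of the complete graph on a set $V$ of $n$ vertices. We may assume that
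\begin{equation}\label{eq:assume}
\text{every connected subgraph using at most $s$ colours leaves out at least $pn$ vertices.}
\end{equation}
In particular, every vertex sees more than $s$ colours, so $s$ random colours leave it isolated with probability at most $p$. We have to show that the many other ways of being cut off from the largest component add almost nothing to this.

\subsection{General tools}

For $W\subseteq V$, let $\kappa(W)$ be the least number of colours whose edges put all of $W$ in one component. Adding a vertex to $W$ increases $\kappa$ by $0$ or $1$, and $\kappa(V)>s$ by \eqref{eq:assume}. For $x\notin W$, let $P_W(x)$ be the set of colours on the edges from $x$ to $W$. These edges connect $W$, so $|P_W(x)|\ge\kappa(W)$; this observation underlies \cite[Proposition 3.6]{ABCK}. For a set $S$ of colours, let $B_W(S)$ be the set of vertices joined to $W$ by a possibly trivial path with colours in $S$.

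For $a\le s+1$ and $b\le s$, lowering $a$ or $b$ by one multiplies $p(a,b)$ by $1+O(s/r)$ if $s\le r/4$, and by at most $r\le16\lambda$ otherwise. Hence, in this range,
\begin{equation}\label{eq:shift}
p(a-i,b-l)\le\exp\big(O\big((i+l)(s/r)\ln\lambda\big)\big)\cdot p(a,b).
\end{equation}
The \emph{density} of a family of $j$-sets of colours is its size divided by $\binom rj$.

\begin{obs}\label{obs}
Let $\F$ be a family of $j$-sets of colours, where $1\le j\le s$, and let $T$ be a set of colours. If $\F_c=\{S\setminus\{c\}:c\in S\in\F\}$ has density at most $\gamma$ for each $c\in T$, then $\F$ has density at most $p(|T|,j)+2\gamma s|T|/r$.
\end{obs}

\begin{proof}
The $j$-sets missing $T$ have density $p(|T|,j)$. The members of $\F$ containing a given $c\in T$ have density at most $\gamma\binom r{j-1}/\binom rj\le2\gamma s/r$.
\end{proof}

We will always bound $\F_c$ in the same way: if $x\notin B_W(S)$ and the colour $c$ of $xw$ lies in $S$, then neither $x$ nor $w$ lies in $B_W(S\setminus\{c\})$. The next lemma already gives the correct exponent. Let $a=\ceil{\sqrt r}$.

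\begin{lem}\label{lem:crude}
Let $\kappa(W)\ge a$, let $s/3\le j\le s$ and let $S$ be a random $j$-set of colours. Then for every vertex $u$,
\[
\pr(u\notin B_W(S))\le e^{\lambda^{2/3}}\,p(s+1,j).
\]
\end{lem}

\begin{proof}
By passing to a subset we may assume that $\kappa(W)=a$, and we may assume that $u\notin W$. For $U\subseteq V\setminus W$, let $P(U)=\bigcup_{x\in U}P_W(x)$, and let $\phi_l(U)$ be the density of the $l$-sets $S$ for which $B_W(S)$ misses $U$.

Start with $U=\{u\}$ and $l=j$. Call $x\notin W$ \emph{new} if $P_W(x)$ misses $P(U)$. As long as $|P(U)|\le s$ and some new vertex $x$ satisfies $\phi_{l-1}(U\cup\{x\})\ge\phi_l(U)/(4\lambda)$, add $x$ to $U$ and decrease $l$ by one. Since $|P(U)|\ge a|U|$, this stops after at most $s/a\le\sqrt\lambda$ steps.

For the final $U$ and $l$, let $\F$ be the family counted by $\phi_l(U)$. We claim that for at least $s-a$ colours $c$, the family $\F_c$ has density at most $\phi_l(U)/(4\lambda)$. For $c\in P(U)$ it is empty, so we may assume that $|P(U)|\le s$. Then, by the stopping rule, the bound also holds for the colour of $ux$ whenever $x$ is new. The colours in $P(U)$ join $u$, and every other vertex outside $W$ which is not new, to $W$. So the colours we have found, together with $a$ colours connecting $W$, connect all of $V$. The claim follows from $\kappa(V)>s$.

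Observation~\ref{obs} now gives $\phi_l(U)\le p(s-a,l)+\phi_l(U)/2$. Hence, by \eqref{eq:shift},
\[
\phi_j(\{u\})\le2(4\lambda)^{\sqrt\lambda}\,p(s-a,l)\le e^{O(\sqrt\lambda\ln\lambda)}\,p(s+1,j).\qedhere
\]
\end{proof}

It follows that sets containing nearly all vertices take many colours to connect.

\begin{cor}\label{cor:robust}
If $|V\setminus W|<e^{-2\lambda^{2/3}}n$ then $\kappa(W)>a$. If $|V\setminus W|<e^{0.39\lambda}pn$ then $\kappa(W)>0.6s$.
\end{cor}

\begin{proof}
Suppose that $\kappa(W)\le l$, where $l=a$ or $l=\floor{0.6s}$. Enlarge $W$ until $\kappa(W)=l$. Take $l$ colours connecting $W$, and $s-l$ random colours. By \eqref{eq:assume} and Lemma~\ref{lem:crude},
\[
pn\le|V\setminus W|\cdot e^{\lambda^{2/3}}p(s+1,s-l).
\]
For $l=a$ we have $p(s+1,s-l)\le e^{\lambda^{2/3}}p$ by \eqref{eq:shift}. For $l=\floor{0.6s}$ we have $p(s+1,s-l)\le e^{-0.4\lambda}$ by \eqref{eq:p}.
\end{proof}

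\subsection{The sharp bound}

Every colour which is not chosen at random costs a factor of about $e^{s/r}$, so we can no longer afford to spend $\sqrt r$ colours on a starting set. Put $\eps=\lambda^{-0.1}$ and $s_0=\floor{\eps r/s}\le\eps s/\lambda$. Fix a non-empty set $W_0$ with $\kappa(W_0)=s_0$, and write $B(S)=B_{W_0}(S)$. Call a set $S$ of colours \emph{good} if $|V\setminus B(S)|\le e^{0.01\lambda}pn$. Supersets of good sets are good.

\begin{lem}\label{lem:good}
A random set of $\ceil{(1-\eps)s}$ colours is good with probability at least $1-e^{-\sqrt\lambda}$.
\end{lem}

\begin{proof}
Every $x\notin W_0$ sends at least $b=\max\{1,s_0\}\ge\eps r/(2s)$ colours to $W_0$. Let $\sigma=\eps s/r$, so that $b\sigma\le1/2$. Let $S$ contain each colour independently with probability $\tau$, where $0<\tau\le\sigma$. Fix $u\notin W_0$, let $\mathcal E$ be the decreasing event that $u\notin B(S)$, and put $\pi_c=\pr(u\in B(S\cup\{c\})\mid\mathcal E)$. Then
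\[
\pr(c\in S\mid\mathcal E)=\tau(1-\pi_c)\qquad\text{and}\qquad\pr(c,c'\in S\mid\mathcal E)\le\tau^2\ \text{ for }c\ne c'.
\]
Suppose that $x\notin W_0$ sends no colour with $\pi_c>1/2$ to $W_0$. By inclusion--exclusion on $b$ of its colours, $\pr(x\in B(S)\mid\mathcal E)\ge b\tau/2-b^2\tau^2/2\ge b\tau/4$. So $x\ne u$, and the colour $c$ of $ux$ has $\pi_c\ge b\tau/4$. This shows that the colours with $\pi_c\ge b\tau/4$ join every vertex to $W_0$, so there are at least $s-s_0\ge s/2$ of them. Differentiating,
\[
\frac{d}{d\tau}\pr(\mathcal E)=-\sum_c\pr\big(u\in B(S\cup\{c\})\setminus B(S\setminus\{c\})\big)\le-\sum_c\pi_c\,\pr(\mathcal E)\le-\frac{bs\tau}8\,\pr(\mathcal E).
\]
Hence the random set $S_1$ obtained for $\tau=\sigma$ satisfies $\pr(u\notin B(S_1))\le e^{-bs\sigma^2/16}\le e^{-\lambda^{0.7}/32}$.

By Markov's inequality, Corollary~\ref{cor:robust} and the Chernoff bound, with probability at least $1-e^{-\lambda^{0.6}}$ we have $\kappa(B(S_1))>a$ and $|S_1|\le2\eps s$. Given such an $S_1$, let $S_2$ be a random set of $\floor{(1-3\eps)s}$ colours. By Lemma~\ref{lem:crude} with $W=B(S_1)$ and by \eqref{eq:shift}, the expected size of $V\setminus B(S_1\cup S_2)$ is at most $e^{o(\lambda)}pn$. So $S_1\cup S_2$ is good with probability $1-e^{-\Omega(\lambda)}$. Its distribution is invariant under permutations of the colours, so when it is not too large we can extend it to a uniformly random set of size $\ceil{(1-\eps)s}$.
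\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Let $j=s-s_0$. For $0\le i\le300$, let $\Gd_i$ be the family of $(j-i)$-sets of colours all of whose $(j-300)$-subsets are good. If a $j$-set is not in $\Gd_0$, then a random subset of it of size $\ceil{(1-\eps)s}$ fails to be good with probability at least $(\eps/2)^{300}$. So $\Gd_0$ has density $1-o(1)$ by Lemma~\ref{lem:good}.

Fix a vertex $u$. Let $\psi_i(w)$ be the density of the sets $S\in\Gd_i$ with $u,w\notin B(S)$, and let $\psi_i=\psi_i(u)$. Deleting any colour from a set counted by $\psi_i(w)$ gives a set counted by $\psi_{i+1}(w)$, so $\psi_i(w)\le\psi_{i+1}(w)$. We claim that for $i\le298$
\begin{equation}\label{eq:rec}
\psi_i\le p(s+1,j-i)+e^{-\lambda/10}(p+\psi_{i+2}).
\end{equation}

We may assume that $\psi_{i+2}>0$. Let $\gamma=e^{-0.3\lambda}\psi_{i+2}$ and $W=\{w:\psi_{i+2}(w)\le\gamma\}$, so that $u\notin W$. The members of $\Gd_{i+2}$ are good, so $\sum_w\psi_{i+2}(w)\le\psi_{i+2}\cdot e^{0.01\lambda}pn$. Hence $|V\setminus W|\le e^{0.31\lambda}pn$, and $\kappa(W)>0.6s$ by Corollary~\ref{cor:robust}.

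Let $X$ be the set of $x\notin W$ for which $P_W(x)$ misses $P_W(u)$. For $x\in X$, choose $T\subseteq P_W(u)\cup P_W(x)$ of size $\ceil{1.2s}$. Each colour in $T$ joins $u$ or $x$ to a vertex of $W$. So Observation~\ref{obs}, applied to the family counted by $\psi_{i+1}(x)$, together with \eqref{eq:p} and \eqref{eq:shift}, gives
\[
\psi_{i+1}(x)\le p(\ceil{1.2s},j-i-1)+3\lambda\gamma\le e^{-0.19\lambda}p+3\lambda\gamma=:\gamma'.
\]
The bound $\psi_{i+1}(w)\le\gamma'$ also holds for $w\in W$.

Now consider the colours on the edges from $u$ to $W\cup X$. They connect all of $V$, since any remaining vertex sends a colour from $P_W(u)$ to $W$. So there are at least $s+1$ of them. Applying Observation~\ref{obs} to $s+1$ of these colours and the family counted by $\psi_i$, we get $\psi_i\le p(s+1,j-i)+3\lambda\gamma'$. This implies \eqref{eq:rec}.

By \eqref{eq:shift} we have $p(s+1,j-i)\le e^{o(\lambda)}p$ for all $i\le300$. Moreover $p(s+1,j)=(1+o(1))p$, since either $s_0=0$, or $s\le\eps r$ and the ratio is $(1+O(s/r))^{s_0}=e^{O(\eps)}$. Applying \eqref{eq:rec} for $i=0,2,\dots,298$ and using \eqref{eq:plow}, we obtain
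\[
\psi_0\le(1+o(1))p+e^{-15\lambda}=(1+o(1))p,
\]
uniformly in $u$. So the average of $|V\setminus B(S)|$ over $S\in\Gd_0$ is at most $(1+o(1))pn$. Take a set $S$ which does at least as well as the average, and add $s_0$ colours connecting $W_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:all}]
Recall that $f\le g$. If $s\ll r^{2/3}$ then $p=(1+o(1))e^{-s^2/r}$ by \eqref{eq:p}. So Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:f}, Proposition~\ref{prop:gsharp} and Lemma~\ref{lem:blow}. The first inequality of Theorem~\ref{thm:all} is Proposition~\ref{prop:gall}. The last follows from Theorem~\ref{thm:f} when $s^2/r$ is large, and from \eqref{eq:plow} when it is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:span}]
Let $L=\ln(n/\sqrt r)$, so that $1\ll L\ll r$. By Theorem~\ref{thm:all} and \eqref{eq:p}, some $\lceil\sqrt{rL}\rceil$ colours connect all but $O(e^{-L}n)=O(\sqrt r)$ vertices. Each of these can be attached using one more colour. On the other hand, fix $0<\alpha<1$ and let $s=\lfloor\alpha\sqrt{rL}\rfloor$. Then $\Lambda^Cs/p=\sqrt r\,e^{(\alpha^2+o(1))L}\le n$, so $f(n,r,s)<n$ by Theorem~\ref{thm:all}.
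\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have determined $m(r,k)$, $n-f(n,r,s)$ and $n-g(n,r,s)$ up to a factor $\Lambda^{O(1)}$ throughout their ranges. The exponent in our proofs is large, and we have not tried to optimise it. For $m(r,k)$ the order of magnitude appears to be open even without the intersection condition, where the problem is an instance of the hypergraph Tur\'an problem (see \cite{BJS}). It may be easier to compare the two problems than to solve either.

\begin{qn}
Is $m(r,k)$ always within a constant factor of the minimum number of edges in a $k$-uniform hypergraph on $r$ vertices with cover number $k$?
\end{qn}

For large $n$, both $n-f$ and $n-g$ are asymptotic to $pn$ when $\sqrt r\ll s\ll r^{2/3}$. By Theorem~\ref{thm:f} and \cite[Corollary 2.10]{ABCK}, the same is true when $1<r/2-s\ll(r/\log r)^{1/3}$. Our construction stops being sharp at $r^{2/3}$ because its edges are confined to two thirds of the vertices. By Theorem~\ref{thm:f}, a positive answer to the following question would settle the problem for $f$ as well.

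\begin{qn}
Is $n-g(n,r,s)=(1+o(1))pn$ whenever $\sqrt r\ll s<r/2$ and $n$ is large enough?
\end{qn}

Finally, our results do not give the asymptotics of $f$ or $g$ when $s/\sqrt r$ is a constant. They also leave open the exact form of \cite[Question 4.3]{ABCK}, which asks for the least $s$ at which the two functions are equal.

\end{document}
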